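\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection.\alph{subsection}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{examples}[equation]{Examples}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}^1}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\widehat{\mathcal{H}}}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\gE}{\mathfrak{E}}
\newcommand{\Lau}{\CC[\theta,\theta^{-1}]}
\newcommand{\fp}{[\![\theta]\!]}
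\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\grad}{grad}

\title[Higher residues and Frobenius structures]{Gauss-Manin systems, higher residues\\ and Frobenius structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Laurent polynomials $f$ on $(\CC^*)^n$ for which the volume form $du/u$ extends to a primitive form on the universal unfolding of the isolated critical points. Nothing is assumed at infinity. The necessary and sufficient condition is that the higher residues of the powers of $f$ are polynomials. When it holds, there is a canonical Frobenius structure. This structure is invariant under mutations preserving the critical points, and it is that of Douai and Sabbah if $f$ is convenient and nondegenerate. We also show that, for $n\geq4$, a convenient nondegenerate polynomial on $\CC^n$ may have no primitive homogeneous element.
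\end{abstract}

\maketitle

\section*{Introduction}

By the work of K.~Saito \cite{KS83b} and M.~Saito \cite{MS89}, the miniversal unfolding of an isolated hypersurface singularity admits a primitive form, and its base is a Frobenius manifold. (A Frobenius structure always includes a flat unit and an Euler vector field in this article.) For a function with several critical points, the local structures cannot simply be multiplied, because their homogeneity constants may differ. Some global information has to tie them together.

Following \cite{Sab98}, A.~Douai and C.~Sabbah \cite{DS03} took this information from the Gauss-Manin system of a tame function. They reduced the problem to the existence of a primitive homogeneous element, and proved that $du/u$ is one when $f$ is a convenient nondegenerate Laurent polynomial. Other constructions for this class of functions are given in \cite{Dou09,Sab08b}. Frobenius structures have also been obtained for linear functions on Milnor fibres of linear free divisors \cite{GMS09}, and by $L^2$ methods under a strong ellipticity assumption \cite{LW22}. Each of these constructions requires some control of $f$ at infinity.

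One reason to do without such a control comes from mirror symmetry, where Laurent polynomials are considered up to mutation \cite{ACGK}. A mutation is a birational change of variables which preserves $du/u$, and it may destroy both nondegeneracy and tameness. This already happens for the mirror of $\PP^2$. (For the effect of mutations on irregular Hodge numbers, see \cite{Qin26}.)

In this article we remove all assumptions at infinity and find the exact range of validity of the theorem of Douai and Sabbah. Let $f$ be any Laurent polynomial, and let $K$ be the sum of the higher residue pairings at a nonempty finite set of isolated critical points of $f$. Put
\[
r_k(\theta)=K\big([f^k\,du/u],[du/u]\big)\in\theta^n\CC\fp\qquad(k\geq0).
\]
These series depend only on Taylor expansions at the critical points. Our main result (Theorem~\ref{th:main} and Corollary~\ref{cor:Laurent}) is that \emph{$du/u$ extends to a primitive form if and only if all the $r_k$ converge, if and only if each $r_k$ is a polynomial of degree $\leq k$. In that case there is a canonical extension, hence a canonical Frobenius structure, with homogeneity constant $2-n$.} The condition is a higher order version of the Euler-Jacobi formula on the torus \cite{Kho78}. It holds for all tame Laurent polynomials, degenerate or not, and for some which are not tame. It fails for some convenient Laurent polynomials with Morse critical points. The torus may be replaced by any affine log Calabi-Yau manifold with maximal boundary.

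For tame functions, the existence of the Frobenius structure can be obtained by combining \cite{DS03} with the irregular Hodge theory of \cite{ESY17,SY15}; see also \cite[\S13]{Sab06}. Without tameness, the Gauss-Manin system has rank larger than the Milnor number, is mixed, and need not be self-dual. We work with its image in the formal Gauss-Manin system at the critical points, and we prove two facts:
\begin{itemize}
\item this image underlies a mixed Hodge module, and its socle is pure (\S\ref{sec:Hodge});
\item the subconnection generated by $du/u$ meets this socle along a Hodge submodule (\S\ref{sec:Frob}).
\end{itemize}
The polarization of the vanishing cohomology then turns the condition on the $r_k$ into a solution of Birkhoff's problem. The extension of this solution to the unfolding is treated in Appendix~\ref{app:A}.

Douai and Sabbah left open whether every convenient nondegenerate polynomial on $\CC^n$ has a primitive homogeneous element \cite[Introduction and \S3.c]{DS03}. In \S\ref{sec:pol} we show that the answer is negative for $n\geq4$. We also give a tame polynomial on $\CC^3$, and hence a Laurent polynomial with isolated critical points, whose universal unfolding carries no compatible Frobenius structure at all. So no unconditional existence theorem is possible. We do not settle the question of \cite{DS03} for $n=2,3$, and we do not classify the primitive forms which do not restrict to $du/u$.

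\section{Formal Brieskorn lattices and primitive forms}\label{sec:formal}

\subsection{The setting}\label{subsec:setting}
Let $U$ be a smooth connected affine variety of dimension $n\geq1$ and let $f\in\cO(U)$. Fix a nonempty finite set $C$ of isolated critical points of $f$, and let $\mu$ be the sum of their Milnor numbers. The main case is the one where $C$ is the whole critical set. The \emph{formal Brieskorn lattice} is
\[
\Hh_0=\bigoplus_{p\in C}\Omega^n_{U^{\rm an},p}\fp\big/(\theta d-df\wedge)\,\Omega^{n-1}_{U^{\rm an},p}\fp,
\]
and we put $\Hh=\Hh_0[\theta^{-1}]$. It is free of rank $\mu$ over $\CC\fp$. It has a connection, with $\theta^2\nabla_\theta[\eta]=[f\eta]$ for $\eta$ independent of $\theta$.

Let $K:\Hh_0\times\Hh_0\to\theta^n\CC\fp$ be the orthogonal sum of the higher residue pairings \cite{KS83a,MS89}. It is $\CC\fp$-linear in the first variable, and $K(b,a)(\theta)=(-1)^nK(a,b)(-\theta)$. The reduction of $\theta^{-n}K$ modulo $\theta$ is Grothendieck's residue pairing, which is nondegenerate. Moreover $K$ is horizontal:
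\begin{equation}\label{eq:hor}
\theta^2\partial_\theta K(a,b)=K(\theta^2\nabla_\theta a,b)-K(a,\theta^2\nabla_\theta b).
\end{equation}

The formal connections that we meet are direct sums, indexed by $c\in\CC$, of connections on which $\theta^2\nabla_\theta-c$ defines a regular singularity. The vanishing cycle functor $\phi$ is an equivalence between such connections and $\CC$-graded vector spaces with a monodromy automorphism. Under $\phi$, horizontal sesquilinear pairings correspond functorially to invariant bilinear forms.

The space $H=\phi\Hh$ is the sum of the vanishing cohomologies of $f$ at the points of $C$. It carries Steenbrink's mixed Hodge structure. The weight filtration is the monodromy filtration, centred at $n$ on the unipotent part and at $n-1$ on the non-unipotent part; we say briefly that it is \emph{centred at $n$}. Up to a constant depending only on $n$, the form corresponding to $K$ is a polarization of $H$. See \cite{SS85}, \cite[\S2]{MS89} and \cite[Chap.~10]{Her02}.

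\subsection{Good sections}
\begin{definition}
A \emph{good section} of $\Hh_0$ is a $\CC$-subspace $I$ such that
\[
\Hh_0=I\oplus\theta\Hh_0,\qquad \theta^2\nabla_\theta I\subset I\oplus\theta I,\qquad K(I,I)\subset\CC\theta^n .
\]
On $I$ we write $\theta^2\nabla_\theta=A_0+\theta A_\infty$, with $A_0,A_\infty\in\End(I)$.
\end{definition}

M.~Saito \cite[Lemma 2.8 and Th.~3.6]{MS89} constructs a good section $I^{\rm loc}$ from the filtration opposite to the Hodge filtration of $H$ which is given by Deligne's bigrading. It is the intersection of $\Hh_0$ with the span of the elementary sections prescribed by this filtration. The bigrading is functorial. Hence \emph{$I^{\rm loc}$ is stable under every horizontal endomorphism of $\Hh_0$ which induces a morphism of mixed Hodge structures on $H$.}

\subsection{Primitive forms}
Let $F$ be a universal unfolding of the multigerm $(f,C)$, with base $(X,0)$. It is unique up to an isomorphism inducing the identity on $(U,C)$, and $X$ is the product of the bases of the miniversal unfoldings at the points of $C$. The Kodaira-Spencer map identifies the tangent sheaf of $X$ with the relative Jacobian algebra. This defines the product $\star$ and the Euler field $\gE=[F]$. The formal Brieskorn lattice $\cH_0$ of $F$ is free over $\cO_X\fp$ and restricts to $\Hh_0$ at the origin. It carries the flat connection $\nabla$ and the horizontal pairing $K$, and it is stable under $\theta^2\nabla_\theta$ and $\theta\nabla_\xi$ for any vector field $\xi$ on $X$.

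We call a basis $\varepsilon$ of $\cH_0$ \emph{good} if $\theta^{-n}K(\varepsilon,\varepsilon)$ is a constant matrix and
\[
\nabla\varepsilon=\varepsilon\Big(\frac{\Psi(x)}{\theta}+\big(A_0(x)+\theta A_\infty\big)\frac{d\theta}{\theta^2}\Big),
\]
where $\Psi$ is a matrix of holomorphic $1$-forms on $X$, $A_0$ is holomorphic and $A_\infty$ is constant.

\begin{definition}
A \emph{primitive form of exponent $\alpha$} is a section $\varepsilon\cdot v$, where $\varepsilon$ is a good basis and $v\in\CC^\mu$ satisfies $A_\infty v=\alpha v$, which generates $\cH_0/\theta\cH_0$ over the Jacobian algebra.
\end{definition}

This is the notion of \cite{KS83b}, in its version formal in $\theta$. A primitive form identifies the tangent sheaf with $\cH_0/\theta\cH_0$. The metric $g$ obtained from the residue pairing makes $(X,\star,\gE)$ a holomorphic Frobenius manifold, with $\mathcal{L}_\gE g=Dg$ and $D=2\alpha+2-n$ (see \cite[\S\S3.b, 3.d]{DS03}).

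\begin{proposition}\label{prop:ext}
Any basis of a good section of $\Hh_0$ extends in a unique way to a good basis of $\cH_0$ near $0\in X$.
\end{proposition}

\begin{proof}
See Appendix~\ref{app:A}.
\end{proof}

\section{Gauss-Manin system and Hodge theory}\label{sec:Hodge}

\subsection{Hodge connections}\label{subsec:E}
By a \emph{connection} we mean a regular holonomic $\CC[t]\langle\partial_t\rangle$-module on which $\partial_t$ is bijective. Putting $\theta=\partial_t^{-1}$ and $\theta^2\nabla_\theta=t$, we regard it as a free $\Lau$-module of finite rank with a connection, regular at $\theta=\infty$. We write $V_\bullet$ for the increasing Malgrange-Kashiwara filtration at $\theta=\infty$, so that $\theta\nabla_\theta-\alpha$ is nilpotent on $\gr^V_\alpha$.

Let $\cE$ be the category of rational mixed Hodge modules on $\Af$ whose underlying module is a connection. We call its objects \emph{Hodge connections}; they are the exponential mixed Hodge structures of \cite{KS11}. A subconnection is \emph{Hodge} if it underlies a subobject in $\cE$. The symbol $\Hom$ refers to morphisms of the underlying connections. We use the following known properties.

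\begin{enumerate}
\item[(H1)] (\cite{MS88,MS90}, \cite[\S4]{KS11}, \cite[App.~A]{FSY22}.) The category $\cE$ is abelian, and $M\mapsto M[\partial_t^{-1}]$ lifts to an exact functor from mixed Hodge modules to $\cE$. This functor defines the weight filtration $W_\bullet$ in $\cE$. Pure objects are polarizable, and are semisimple as connections. For $G,G'$ in $\cE$, the space $\Hom(G,G')$ carries a mixed Hodge structure, and the evaluation $\Hom(G,G')\otimes G\to G'$ is a morphism in $\cE$.

\item[(H2)] (\cite{MS90,Sab97}, \cite[Appendix]{MT13}.) Let $\phi G$ be the sum of the vanishing cycles of $G$ at all points of $\Af$. It is the value of $\phi$ on $\CC(\!(\theta)\!)\otimes G$. Let $\psi G=\bigoplus_{\alpha\in[0,1[}\gr^V_\alpha G$ be the space of nearby cycles at $t=\infty$, and $\psi^0G=\gr_0^VG$ its unipotent part. The functors $\phi$ and $\psi$ are exact and faithful on connections. They lift to functors from $\cE$ to mixed Hodge structures, and commute with tensor product by a constant mixed Hodge structure. If $G$ is pure of weight $w$, the weight filtrations of $\phi G$ and $\psi G$ are centred at $w$.

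\item[(H3)] (\cite[\S13]{Sab06}, \cite{Sab08a,Sab10}.) The Hodge filtration of $G$ defines a functorial $\CC[\theta]$-lattice $G_0=\sum_p\theta^{n-p}F^pG$. For a mixed Hodge structure $T$ we have $(G\otimes T)_0=\sum_j\theta^{-j}G_0\otimes F^jT$. The Hodge filtration of $\psi G$ is induced by this lattice: $F^p\gr^V_\alpha G$ is the image of $\theta^{p-n}G_0\cap V_0G$ if $\alpha=0$, and of $\theta^{p+1-n}G_0\cap V_\alpha G$ if $0<\alpha<1$.

\item[(H4)] (\cite{Sab06,Sab08a,HS07}, \cite[App.~B]{DS03}.) Let $G$ be pure of weight $n$. A polarization gives a perfect horizontal sesquilinear pairing $S:G\times G\to\Lau$. It corresponds to a polarization of $\phi G$, and we normalize it by the same constant as $K$. Deligne's bigrading of $\psi G$ defines a solution of Birkhoff's problem, that is, a subspace $I(G)$ with
\[
G_0=\textstyle\bigoplus_{k\geq0}\theta^kI(G),\qquad\theta^2\nabla_\theta I(G)\subset I(G)\oplus\theta I(G),\qquad S(I(G),I(G))\subset\CC\theta^n.
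\]
It does not depend on $S$ and is stable under the automorphisms of $G$ in $\cE$. If $G_0\cap V_{<\alpha}G=0$, then $G_0\cap V_\alpha G\subset I(G)$ and $A_\infty=\alpha$ on this subspace.
\end{enumerate}

Two consequences will be used often. By (H1) and (H2), for $\Theta=\phi$ or $\psi$, the map $\Hom(G,G')\to\Hom(\Theta G,\Theta G')$ is an injective morphism of mixed Hodge structures. Also, the functors $G\mapsto G_0\cap V_\alpha G$ are exact on $\cE$, since by (H3) they have finite filtrations whose graded pieces are steps of the Hodge filtration of the $\gr_\beta^VG$.

The next lemma is a variant of the theorem of the fixed part.

\begin{lemma}\label{lem:Hodge}
Let $G$ be a Hodge connection, let $\Theta=\phi$ or $\psi$, and let $T\subset\Theta G$ be a mixed Hodge substructure. Then the largest subconnection $G'$ with $\Theta G'\subset T$ and the smallest subconnection $G''$ with $\Theta G''\supset T$ are Hodge.
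\end{lemma}

\begin{proof}
Both exist since $\Theta$ is exact. We argue by induction on $\rk G$. The connection $\Gamma=\gr^WG$ is semisimple and contains every simple subquotient of $G$.

The space $J=\{h\in\Hom(\Gamma,G)\mid\Theta h(\Theta\Gamma)\subset T\}$ is a mixed Hodge substructure. So the image $G_1$ of $J\otimes\Gamma\to G$ is Hodge. It is contained in $G'$, and is nonzero if $G'\neq0$. We conclude by applying the induction hypothesis to $G/G_1$ and $T/\Theta G_1$.

Similarly, $J'=\{h\in\Hom(G,\Gamma)\mid\Theta h(T)=0\}$ is a mixed Hodge substructure. So the kernel $G_2$ of $G\to J'^*\otimes\Gamma$ is Hodge. It contains $G''$, and differs from $G$ if $G''\neq G$. We apply the induction hypothesis to $G_2$ and $T$.
\end{proof}

\subsection{The Gauss-Manin system}
From now on $G$ denotes the Gauss-Manin system of $f$,
\[
G=\Omega^n(U)[\theta,\theta^{-1}]\big/(\theta d-df\wedge)\,\Omega^{n-1}(U)[\theta,\theta^{-1}]=(\mathcal{H}^0f_+\cO_U)[\partial_t^{-1}].
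\]
It is a Hodge connection, of rank $\dim H^n(U,f^{-1}(t))$ for $|t|\gg0$. Taking germs along $C$ gives a horizontal map $\rho:G\to\Hh$. Choose a smooth variety $Y$ containing $U$ as a dense open set, on which $f$ extends to a projective morphism to $\Af$. Let $G_Y$ be the corresponding Hodge connection. A \emph{logarithmic form} on $U$ or $Y$ is a form with logarithmic poles on a normal crossing compactification. The following facts hold without any assumption on $f$.

\begin{enumerate}
\item[(G1)] (\cite{MS90}.) $G_Y$ is pure of weight $n$, $G$ has weights $\geq n$, and $W_nG$ is the image of $G_Y\to G$.

\item[(G2)] (\cite{ESY17}, \cite[\S1.3 and Appendix]{SY15}.) $G_0$ is contained in the image of $\Omega^n(U)[\theta]$. We have $G_0\cap V_{<0}G=0$, and $\eta\mapsto[\eta]$ identifies the logarithmic $n$-forms on $U$ with $G_0\cap V_0G$. Likewise $(G_Y)_0\cap V_0G_Y$ is the space of logarithmic $n$-forms on $Y$. Indeed, $\theta^{-n}G_0$ and $V_\alpha G$ glue, for $\alpha\in[0,1[$, to the Kontsevich bundle $\mathcal{K}^n(\alpha)$ on $\PP^1$. Its slopes are $\leq n$, and for $\alpha=0$ its part of slope $n$ is generated by the logarithmic $n$-forms.

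\item[(G3)] (\cite{Sab97}.) $\psi G$ is the limit of $H^n(U,f^{-1}(t))$ when $t\to\infty$. As the fibres of $f$ are affine, there is a surjective morphism of mixed Hodge structures $\psi^0G\to H^n(U)$.

\item[(G4)] (\cite{MS88,MS90}, \cite[\S2]{MS89}, \cite[\S11]{Sab06}.) Vanishing cycles commute with projective direct images and with duality, and the points of $C$ are isolated in their support. Hence $H$ is a direct summand of the mixed Hodge structures $\phi G$ and $\phi G_Y$, and the projections onto $H$ are induced by $\rho$. The decomposition $\phi G_Y=H\oplus H'$ is orthogonal for the Poincar\'e pairing $G_Y\times G_Y\to\Lau$. This pairing is perfect and induces a nonzero constant multiple of $K$ on the formal summand $\Hh$.
\end{enumerate}

\subsection{The image of $\rho$}
A subconnection of $G$ is killed by $\rho$ if and only if its vanishing cycles lie in the kernel of $\phi G\to H$. By Lemma~\ref{lem:Hodge}, $\ker\rho$ is Hodge. Therefore
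\[
\Gb=\rho(G)\subset\Hh\qquad\text{and}\qquad P=W_n\Gb
\]
are Hodge connections, and $P$ is pure of weight $n$. By (G2), $\Gb_0=\rho(G_0)\subset\Hh_0$. The rank of $\Gb$ may well exceed $\mu$, because elements which are independent over $\CC[\theta]$ can be dependent over $\CC\fp$.

\begin{lemma}\label{lem:socle}
Every simple subconnection of $\Gb$ is contained in $P$.
\end{lemma}

\begin{proof}
Such a subconnection is the image of an element of $\Hom(\Gamma,\Gb)$, where $\Gamma=\gr^W_w\Gb$ for some $w$. The morphism of mixed Hodge structures $\Hom(\Gamma,\Gb)\to\Hom(\phi\Gamma,H)$ is injective, because $\Gb\subset\Hh$. Its image consists of maps commuting with the monodromy. Such maps preserve the monodromy filtrations, so they shift the weights by at most $n-w$. Hence $\Hom(\Gamma,\Gb)\otimes\Gamma$ has weights $\leq n$, and its image in $\Gb$ lies in $P$.
\end{proof}

\begin{lemma}\label{lem:isotropic}
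If $L\subset P$ is a nonzero Hodge subconnection, then $K(L,L)\neq0$.
\end{lemma}

\begin{proof}
The map $u:\phi L\to H$ is a nonzero morphism of mixed Hodge structures, so $\gr^Wu\neq0$. It commutes with the logarithm $\mathrm N$ of the unipotent part of the monodromy, and both weight filtrations are centred at $n$. So $\gr^Wu$ respects the Lefschetz decompositions. Choose a primitive class $a$ of level $\ell$ and of pure Hodge type, in the unipotent or in the non-unipotent part, with $u(a)\neq0$. The polarization of $H$ does not vanish on the pair formed by $u(a)$ and $\mathrm N^\ell\,\overline{u(a)}=u(\mathrm N^\ell\bar a)$. So the image of $u$ is not isotropic.
\end{proof}

We say that $K$ is \emph{algebraic} on a subconnection $L\subset\Gb$ if $K(L,L)\subset\Lau$.

\begin{proposition}\label{prop:K}\leavevmode
\begin{enumerate}
\item The subconnection $B=\{a\in P\mid K(a,P)\subset\Lau\}$ is Hodge.
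\item Let $L\subset P$ be a Hodge subconnection on which $K$ is algebraic. Then $\theta^{-n}K$ restricts to a nondegenerate $\CC$-valued form on $I(L)$. In particular $K$ is perfect on $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L\subset P$ be any Hodge subconnection and let $S$ be as in (H4) for $L$. There is a unique horizontal endomorphism $\kappa$ of $\CC(\!(\theta)\!)\otimes L$ with $K(a,b)=S(\kappa a,b)$ for $a,b\in L$. The endomorphism $\phi\kappa$ compares the pull-back of the polarization of $H$ with a polarization of $\phi L$. So it is a morphism of mixed Hodge structures.

(1) Take $L=P$. Then $B=\{a\in P\mid\kappa a\in P\}$. The graph of $\kappa_{|B}$ is the largest subconnection of $P\oplus P$ whose vanishing cycles lie in the graph of $\phi\kappa$. It is Hodge by Lemma~\ref{lem:Hodge}, and so is its first projection $B$.

(2) Here $\kappa\in\End(L)$. Its image under the injective morphism $\End(L)\to\End(\phi L)$ is a Hodge class. So $\kappa$ is a Hodge class, that is, a morphism in $\cE$. Its kernel is Hodge and isotropic for $K$, hence is zero by Lemma~\ref{lem:isotropic}. Thus $\kappa$ is an automorphism in $\cE$ and preserves $I(L)$. The assertion now follows from the same assertion for $S$.
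\end{proof}

\section{The Frobenius structure}\label{sec:Frob}

\subsection{The criterion}
We keep the notation of \S\ref{subsec:setting}. In this section we assume:
\begin{enumerate}
\item[(CY)] \emph{The logarithmic $n$-forms on $U$ form a line $\CC\omega$, the form $\omega$ has no zero on $C$, and $\gr^W_{2n}H^n(U)\neq0$.}
\end{enumerate}
This holds if $U$ has a normal crossing compactification on which $\omega$ generates the logarithmic canonical bundle and $n$ components of the boundary meet. In particular it holds for $U=(\CC^*)^n$ and $\omega=du/u$. Put
\[
r_k(\theta)=K([f^k\omega],[\omega])\in\theta^n\CC\fp\qquad(k\geq0).
\]

\begin{theorem}\label{th:main}
Assume {\rm(CY)}. The following conditions are equivalent:
\begin{enumerate}
\item $[\omega]\in\Hh_0$ is the restriction of a primitive form on the universal unfolding of $(f,C)$;
\item for every $k$, the series $r_k$ converges near $\theta=0$;
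\item for every $k$, the series $r_k$ is a polynomial of degree $\leq k$.
\end{enumerate}
When they hold, $[\omega]$ has a canonical extension to a primitive form of exponent $0$. It defines a canonical Frobenius structure on $(X,\star,\gE)$, with homogeneity constant $D=2-n$.
\end{theorem}

The word canonical means that the construction, which is given in \S\ref{subsec:proof}, involves no choice.

\subsection{The subconnection generated by $\omega$}
Let $E\subset\Gb$ be the subconnection generated by $[\omega]$. It is spanned over $\Lau$ by the classes $[f^k\omega]=(\theta^2\nabla_\theta)^k[\omega]$. We do not know a priori that $E$ is Hodge. The following statement holds whether or not the conditions of the theorem are satisfied.

\begin{proposition}\label{prop:E}
The subconnection $E\cap P$ is Hodge.
\end{proposition}

\begin{proof}
Put $Q=\psi\Gb$, and denote Deligne's bigrading by upper indices. There are three steps.

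(1) \emph{The class of $\omega$ in $Q$.} The class $[\omega]\in\Hh_0$ is nonzero, since $\omega$ does not vanish on $C$. By (G2) and exactness,
\begin{equation}\label{eq:line}
\Gb_0\cap V_{<0}\Gb=0,\qquad \Gb_0\cap V_0\Gb=\CC[\omega].
\end{equation}
So the class $v\in\psi^0\Gb$ of $[\omega]$ is nonzero. By (H3) and (G2), $F^{n+1}\psi^0G=0$ and $F^n\psi^0G$ is the line spanned by the class of $\omega$. The Hodge structure $\gr^W_{2n}H^n(U)$ has type $(n,n)$, so $(\psi^0G)^{n,n}\neq0$ by (G3) and (CY). Hence $(\psi^0G)^{n,n}=F^n\psi^0G$. It follows that $v\in Q^{n,n}$. As $F^{n+1}\psi^0\Gb=0$, the class $\gr v$ spans $\gr^W_{2n}\psi^0\Gb$. In particular it spans a rational Hodge substructure of $\gr^WQ$.

(2) \emph{Description of $\psi E$.} We have $\psi(\Gb\otimes Q^*)=\End(Q)$. Let $\Lambda\subset\Gb\otimes Q^*$ be the smallest subconnection with $\Id\in\psi\Lambda$. It is Hodge by Lemma~\ref{lem:Hodge}, so $\cA=\psi\Lambda$ is a mixed Hodge substructure of $\End(Q)$. Contraction with $v$ is a morphism of connections $c:\Gb\otimes Q^*\to\Gb$. We claim that $c(\Lambda)=E$.

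Since $v\in\psi E$, we have $\Id\in\psi(c^{-1}E)$, hence $c(\Lambda)\subset E$. Conversely, the component of $\Id$ in $\psi^0\Lambda$ lies in $F^0$. By (H3) it is the class of some $\lambda\in\theta^{-n}\Lambda_0\cap V_0\Lambda$. We have
\[
\lambda\in\sum_j\theta^{-n-j}\,\Gb_0\otimes F^jQ^*,
\]
and $F^jQ^*$ kills $v\in F^nQ$ when $j>-n$. Therefore $c(\lambda)\in\Gb_0\cap V_0\Gb$. Its class in $\psi^0\Gb$ is $v$, so $c(\lambda)=[\omega]$ by \eqref{eq:line}. This proves the claim.

Thus $\psi E=\cA v$. Deligne's bigrading is compatible with tensor operations, and $v$ is bihomogeneous. So $\psi E$ is a bigraded subspace of $Q$, and $\gr^W\psi E=(\gr^W\cA)(\gr v)$. By Step (1), this is a rational Hodge substructure of $\gr^WQ$.

(3) \emph{The intersection with $P$.} Put $E'=E\cap P$. Both $\psi E$ and $\psi P$ are bigraded, so
\[
\gr^W\psi E'=\gr^W\psi E\cap\gr^W\psi P
\]
is a rational Hodge substructure. The weight filtration of $\psi P$ is a monodromy filtration, so every $h\in\End(P)$ preserves it. Hence $h\mapsto\gr^W\psi h$ is a morphism of mixed Hodge structures $\End(P)\to\End(\gr^W\psi P)$. On the direct summands of the semisimple connection $P$, the functor $\gr^W\psi$ is additive and preserves ranks, so it is exact and faithful. Therefore
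\[
J=\{h\in\End(P)\mid h(P)\subset E'\}=\{h\in\End(P)\mid\operatorname{im}(\gr^W\psi h)\subset\gr^W\psi E'\}
\]
is a mixed Hodge substructure. As $E'$ is a direct summand of $P$, it is the image of $J\otimes P\to P$. So it is Hodge.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{subsec:proof}
If (1) holds, $[\omega]$ belongs to a good section $I$. Then $[f^k\omega]\in I[\theta]$, so $r_k$ is a polynomial and (2) holds. Clearly (3) implies (2). We now assume (2), and we prove the last assertion of the theorem and (3).

\subsubsection*{The pairing is algebraic on $E$}
By \eqref{eq:hor} and induction on $j$, all the series $K([f^i\omega],[f^j\omega])$ converge. So the matrix of $K$ in a basis of $E$ is meromorphic at $\theta=0$. By \eqref{eq:hor} again, it satisfies a linear differential system which has no singularity in $\CC^*$ and is regular at infinity. It therefore extends to a single-valued holomorphic matrix on $\CC^*$ with moderate growth at infinity. Its entries are thus Laurent polynomials.

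\subsubsection*{The connection $E$ is pure}
By Propositions~\ref{prop:E} and~\ref{prop:K}(2), $K$ is perfect on $E'=E\cap P$. As $K$ is algebraic on $E$, we get $E=E'\oplus E''$, where $E''$ is the orthogonal of $E'$ in $E$. Now $E''\cap P=0$, so $E''$ has no simple subconnection by Lemma~\ref{lem:socle}. Hence $E''=0$, and $E$ is a Hodge subconnection of $P$.

\subsubsection*{The canonical good section}
Put $L=E+B$, with $B$ as in Proposition~\ref{prop:K}(1). This is a Hodge subconnection of $P$ on which $K$ is algebraic. We have $I(L)\subset\Hh_0$, and $\theta^{-n}K$ is constant and nondegenerate on $I(L)$ by Proposition~\ref{prop:K}(2). So $I(L)\fp$ embeds in $\Hh_0$, and there is an orthogonal decomposition, stable under $\theta^2\nabla_\theta$,
\[
\Hh_0=I(L)\fp\oplus R_0.
\]
The corresponding decomposition of $H$ consists of the mixed Hodge substructure $\phi L$ and of its orthogonal for the polarization. So the projector onto $R_0$ induces a morphism of mixed Hodge structures on $H$, and it preserves $I^{\rm loc}$. It follows that $I^{\rm loc}\cap R_0$ is a good section of $R_0$. Therefore
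\[
I^{\rm can}=I(L)\oplus(I^{\rm loc}\cap R_0)
\]
is a good section of $\Hh_0$.

By \eqref{eq:line} and (H4), $[\omega]\in I(L)$ and $A_\infty[\omega]=0$. Since $\omega$ has no zero on $C$, it generates $\Hh_0/\theta\Hh_0$ over the Jacobian algebra. Proposition~\ref{prop:ext}, applied to $I^{\rm can}$, extends $[\omega]$ to a primitive form of exponent $0$. This is the canonical one.

Last, $[f^k\omega]\in V_kE$. A horizontal algebraic pairing is compatible with the $V$-filtrations, so $K(V_kE,V_0E)\subset\theta^k\CC[\theta^{-1}]$. This gives (3).\qed

\subsection{Tame functions and birational maps}
\begin{proposition}\label{prop:tame}
Assume that $\dim H^n(U,f^{-1}(t))=\mu$ for $|t|\gg0$. Then the conditions of Theorem~\ref{th:main} hold, $G$ is pure, and $I^{\rm can}=I(G)$.

This applies if $f$ is M-tame or cohomologically tame and $C$ is its critical set. In the M-tame case, the Frobenius structure is that of \cite[\S3.c]{DS03}, up to a constant factor in the metric.
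\end{proposition}

\begin{proof}
The surjection $\phi G\to H$ is an isomorphism, so $G=\Gb$. Let $Z$ be the kernel of $G_Y\to G$. In the notation of (G4), $\phi Z=H'$. So the orthogonal $Z^\perp$ of $Z$ for the Poincar\'e pairing satisfies $\phi Z^\perp=H$. Hence $Z^\perp\to G$ is an isomorphism, which carries the Poincar\'e pairing to a multiple of $K$. Thus $G=P$ and $K$ is algebraic on $G$. So the $r_k$ are polynomials, $L=B=G$ and $R_0=0$.

For tame functions, the equality $\rk G=\mu$ is recalled in \cite[\S2.c]{DS03}. By \cite[\S\S1.d, 1.e, 2.d]{DS03}, the formal completion of the Brieskorn lattice of the unfolding used there is $\cH_0$, and its pairing is a multiple of $K$. The solution of Birkhoff's problem chosen there is a good basis which restricts to a basis of $I(G)$. We conclude by the uniqueness in Proposition~\ref{prop:ext}.
\end{proof}

\begin{proposition}\label{prop:bir}
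Let $(U,f,C,\omega)$ and $(U',f',C',\omega')$ satisfy {\rm(CY)}. Let $\chi$ be an isomorphism between Zariski neighbourhoods of $C$ and $C'$, with $\chi(C)=C'$, $\chi^*f'=f$ and $\chi^*\omega'=\omega$. If the conditions of Theorem~\ref{th:main} hold for $f$, they hold for $f'$, and the canonical Frobenius structures are isomorphic.
\end{proposition}

\begin{proof}
The map $\chi$ identifies the universal unfoldings, the formal Brieskorn lattices, the series $r_k$, the connections $E$ and the sections $I^{\rm loc}$. It remains to see that it identifies the Hodge connections $P$. By (G1), $P$ is the quotient of $G_Y$ by the kernel of $G_Y\to\Hh$. So $P$ does not change when $U$ is replaced by a smaller affine neighbourhood of $C$, for which the same $Y$ can be used. We apply this to an affine neighbourhood on which $\chi$ is defined, and to its image.
\end{proof}

\section{The case of Laurent polynomials}\label{sec:Laurent}

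Let $U=(\CC^*)^n$ and $\omega=du/u=du_1\wedge\dots\wedge du_n/u_1\cdots u_n$. A Laurent polynomial is \emph{convenient} if $0$ is interior to its Newton polyhedron.

\begin{corollary}\label{cor:Laurent}
Let $f$ be any Laurent polynomial and let $C$ be a nonempty finite set of isolated critical points of $f$.
\begin{enumerate}
\item The form $du/u$ extends to a primitive form if and only if each $r_k$ is a polynomial of degree $\leq k$. The base of the universal unfolding then has a canonical Frobenius structure, with $D=2-n$.
\item This condition holds if $f$ is M-tame or cohomologically tame and $C$ is its critical set. The condition and the structure are preserved by every birational change of variables which preserves $du/u$, is an isomorphism near $C$, and transforms $f$ into a Laurent polynomial.
\item This condition implies that $f$ is convenient.
\end{enumerate}
\end{corollary}

\begin{proof}
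Only (3) remains to be proved. We saw in \S\ref{subsec:proof} that $[\omega]\in P$, so $P_0\cap V_0P\neq0$. By (G1), (G2) and exactness, $Y$ carries a nonzero logarithmic $n$-form. Its restriction to $U$ is a multiple of $\omega$, so $\omega$ is regular on $Y$. Suppose that $f$ is not convenient. After a monomial change of variables, $f$ is regular on $\CC\times(\CC^*)^{n-1}$. As $Y\to\Af$ is proper, the rational map from this variety to $Y$ is defined at the generic point of $\{u_1=0\}$. Then $\omega$ is regular at this point, which is false.
\end{proof}

\begin{examples}
The three Laurent polynomials below are convenient and degenerate. We take for $C$ the critical set, which consists of Morse points. In the first two cases, the general fibre is a connected double covering of $\CC^*$ through the coordinate $v$, and $\rk G$ is the number of branch points.

(1) For $f=v+1/v+(1+u)^2/(uv^3)$, the critical points are given by $u=-1$, $v^2=1$ and by $u=1$, $v^2\in\{4,-3\}$. The fibre is $u+2+1/u=v^2(tv-v^2-1)$, which is branched where the right-hand side equals $0$ or $4$. So $\rk G=6=\mu$, and Proposition~\ref{prop:tame} applies.

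(2) For $f=v+(1+u)^2/(uv^2)$, the critical points are given by $u=1$, $v^3=8$, and the fibre is $u+2+1/u=v^2(t-v)$. So $\mu=3$ and $\rk G=4$. Hence $f$ is neither M-tame nor cohomologically tame. The substitution $u=x/y$, $v=x+y$ transforms $f$ into $x+y+1/(xy)$ and satisfies the assumptions of Proposition~\ref{prop:bir}. So $f$ has a canonical Frobenius structure. By \cite{Bar00,DS04}, it is that of the quantum cohomology of $\PP^2$.

(3) For $f=v+(1+u)^2/(uv)$, the critical points are $(1,\pm2)$. At both of them the Hessian determinant in logarithmic coordinates is $4$. So $r_0=\frac12\theta^2+\cdots$ is not zero, and the volume form does not extend to a primitive form.
\end{examples}

\section{The case of polynomials}\label{sec:pol}

\subsection{A tame polynomial without Frobenius structure}
\begin{proposition}\label{prop:none}
The polynomial $f=zs(s-1)+sx^3+(1-s)x^2$ on $\CC^3$ is M-tame. The base of its universal unfolding carries no Frobenius structure with product $\star$ and Euler field $\gE$.
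\end{proposition}

After a general translation, $f$ is also a Laurent polynomial with the same critical points.

\begin{proof}
Suppose that $\|p\|\,\|\grad f(p)\|\to0$ along a sequence of points $p=(x,s,z)$ tending to infinity. As $\partial_zf=s(s-1)$, we may assume that $\|p\|s\to0$ or that $\|p\|(1-s)\to0$. In both cases $\partial_xf=x(3sx+2(1-s))\to0$ forces $x\to0$. Then $\partial_sf=z(2s-1)+x^3-x^2\to0$ forces $z\to0$, a contradiction.

If $f$ were not M-tame, the curve selection lemma would give an arc $p(t)$, tending to infinity as $t\to0$, on which $f$ is bounded and $\grad f$ is proportional to $p$. On this arc $\|p\|\,\|\grad f\|$ has the same order as $|t\,\frac{d}{dt}f(p(t))|$, which tends to $0$. So $f$ is M-tame.

The critical points are $(0,0,0)$, of type $A_1$, and $(0,1,0)$, of type $A_2$. Both critical values are $0$. In the usual coordinates on $X=\CC\times\CC^2$ we therefore have $\gE=t_0\partial_0+t_1\partial_1+\frac23t_2\partial_2$. Let $g$ be a nondegenerate metric invariant under $\star$. The two factors are orthogonal, and $\partial_2\star\partial_2=0$ at the origin. So $g(\partial_0,\partial_0)$ and $g(\partial_1,\partial_2)$ are nonzero there. Evaluating $\mathcal{L}_\gE g=Dg$ at the origin on these two pairs gives $D=2$ and $D=5/3$.
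\end{proof}

\subsection{Convenient nondegenerate polynomials}
Let $f$ be a polynomial on $\CC^n$ which is convenient and nondegenerate in the sense of \cite{Kou76}. Its Brieskorn lattice
\[
G_0(f)=\Omega^n[\theta]/(\theta d-df\wedge)\Omega^{n-1}[\theta]
\]
is free of rank $\mu$. The filtration $V_\bullet$ induces the Newton filtration on it, and the spectrum is symmetric about $n/2$ \cite{Sab06}. A \emph{$V$-solution} is a solution of Birkhoff's problem compatible with $V_\bullet$. The $V$-solutions correspond bijectively to the monodromy invariant filtrations opposite to the filtration which the $\theta^{k}G_0$ induce on $\psi G$ \cite[App.~B]{DS03}. An element of $G_0/\theta G_0$ is \emph{homogeneous} for such a solution if it is an eigenvector of $A_\infty$. It is \emph{primitive} if it vanishes at no critical point. These are the notions used in \cite[\S3.b]{DS03}.

\begin{theorem}\label{th:counter}
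For every $n\geq4$, there is a convenient nondegenerate polynomial on $\CC^n$ which has exactly one $V$-solution, and no primitive homogeneous element for this solution.
\end{theorem}

We first find a family of polynomials in two variables in which each eigenvector fails to be primitive for some member. We then combine these members into a single polynomial.

\subsection{A family in two variables}
For $t\in\CC^3$, put
\[
f_t=x^2+y^2+x^3y^7+t_1x+t_2y+t_3x^2y.
\]
The Newton polygon $\Delta$ has vertices $(0,0)$, $(2,0)$, $(3,7)$, $(0,2)$. The Newton degree of $x^iy^j$ is
\[
\nu(i,j)=\max\Big(\frac{7i-j}{14},\frac{3j-5i}{6}\Big),
\]
and the form $x^{i-1}y^{j-1}dx\wedge dy$ has order $\nu(i,j)$. The monomials of $f_t-f_0$ have degree $<1$. Each $f_t$ is convenient and nondegenerate, with $\mu=17$ by Kouchnirenko's formula. We write $[h]$ for the class of $h\,dx\wedge dy$.

\begin{lemma}\label{lem:basis}
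The spectral numbers $\alpha_1,\dots,\alpha_{17}$ of $f_t$ do not depend on $t$. They are distinct modulo $\ZZ$, and the smallest one is $5/14$. There are forms $\varepsilon_i\in\Omega^2[t,\theta]$ whose classes form, for each $t$, a basis of $G_0(f_t)$ adapted to $V_\bullet$ in which the matrix of $\theta^2\nabla_\theta$ is $A_0(t)+\theta\operatorname{diag}(\alpha_i)$.
\end{lemma}

\begin{proof}
Choose monomial forms $\omega_i$, of orders $\alpha_i$, giving a basis of the graded space of $\Omega^2/df_0\wedge\Omega^1$. By the division theorem of \cite[\S4]{Kou76}, any form $\eta$ of order $\leq\alpha$ can be written
\[
\eta=\sum_{\alpha_i\leq\alpha}a_i\omega_i+df_0\wedge\xi,\qquad\xi=a\,\frac{dy}{y}-b\,\frac{dx}{x},
\]
with $a_i\in\CC$ and with polynomials $a,b$ of Newton degree $\leq\alpha-1$. The polynomial $a\,x\partial_xf_0+b\,y\partial_yf_0$ is divisible by $xy$. Restricting it to the axes shows that $y$ divides $a$ and $x$ divides $b$. So $\xi$ is regular, and in $G_0(f_t)$ we have
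\[
df_0\wedge\xi=\theta\,d\xi-d(f_t-f_0)\wedge\xi .
\]
The form $d\xi$ has order $\leq\alpha-1$, and the last term has order $<\alpha$. By induction on $\alpha$, the class of $\eta$ is a combination of the $\theta^k\omega_j$ with $k\geq0$ and $\alpha_j+k\leq\alpha$, with coefficients polynomial in $t$. So $(\omega_i)$ is an adapted basis for every $t$, and the $\alpha_i$ form the spectrum.

If $\alpha<1$, then $\xi=0$. So the spectral numbers $<1$ are the values $\nu(i,j)<1$ with $i,j\geq1$, namely
\[
\tfrac5{14},\ \tfrac6{14},\ \tfrac{10}{14},\ \tfrac{11}{14},\ \tfrac{12}{14},\ \tfrac{13}{14},\ \tfrac46,\ \tfrac56 .
\]
The other ones are their images under $\alpha\mapsto2-\alpha$, and $1$. No two numbers in the list have sum $1$, and $1/2$ is not in the list. Hence the $\alpha_i$ are distinct modulo $\ZZ$.

Applying the division to $f_t\omega_i$, we now get
\[
\theta\nabla_\theta\omega_i=\alpha_i\omega_i+\sum_{k\geq-1,\ \alpha_j+k<\alpha_i}c_{ijk}(t)\,\theta^k\omega_j,\qquad c_{ijk}\in\CC[t].
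\]
Call $\alpha_i-\alpha_j-k$ the defect of a term of the sum. Let $\delta>0$ be the smallest defect of a nonzero term with $k\geq0$. Add to each $\omega_i$ the sum of the $\delta^{-1}c_{ijk}\theta^k\omega_j$ over the terms with $k\geq0$ and defect $\delta$. This unipotent change of basis removes these terms, and otherwise changes only terms of larger defect. The terms with $k\geq0$ have finitely many possible defects. So after finitely many steps only the terms with $k=-1$ remain.
\end{proof}

\begin{lemma}\label{lem:vanish}
For each $i$, there is $t^{(i)}\in\CC^3$ such that $\varepsilon_i$ is not primitive for $f_{t^{(i)}}$.
\end{lemma}

\begin{proof}
Write $\varepsilon_i\equiv h_i\,dx\wedge dy$ modulo $\theta$, with $h_i\in\CC[x,y,t]$. The equations $\partial_xf_t=\partial_yf_t=0$ express $t_1$ and $t_2$ as polynomials in $x,y,t_3$. So they define an affine space of dimension $3$. If $h_i$ has no zero on this space, it is constant on it. Then $[1]$ is an eigenvector of $A_\infty$ for every $t$. We show that this is false for $f=f_t$ with $t=(0,0,\tau)$ and $\tau\neq0$.

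For a vector field $\zeta$ we have $[h\,\zeta(f)]=\theta[\zeta(h)+h\operatorname{div}\zeta]$. Take first $\zeta=\frac12x\partial_x-\frac1{14}y\partial_y$ and $h=1$, and then $\zeta=7x\partial_x-3y\partial_y$ and $h=y$. This gives
\[
[f]=\tfrac37\theta[1]+\tfrac87[y^2]+\tfrac{\tau}{14}[x^2y],\qquad 14[x^2y]=\theta[y]+6[y^3]-11\tau[x^2y^2].
\]
The classes $[1]$, $[y]$, $[y^2]$, $[y^3]$, $[x^2y^2]$ have order at most $9/7$, which is less than $1+5/14$. So they lie in the $\CC$-span of the $\varepsilon_j$. Hence
\[
A_\infty[1]=\tfrac37[1]+\tfrac{\tau}{196}[y].
\]
The classes $[1]$ and $[y]$ have exact orders $6/14$ and $5/14$, so they are independent. Thus $[1]$ is not an eigenvector.
\end{proof}

\subsection{Proof of Theorem \ref{th:counter}}
Adding the square of a new variable preserves convenience and nondegeneracy, and tensors the Brieskorn lattice with a lattice of rank one. So we may take $n=4$.

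Put $g(s)=\prod_{j=1}^{17}(s-j)$ and $f^{(j)}=f_{t^{(j)}}$. Let $h^0(x,y,s)$ be the polynomial of degree $\leq16$ in $s$ with $h^0(x,y,j)=f^{(j)}$ for all $j$. For general complex numbers $a_m,b_m$, put
\[
h=h^0+g(s)\sum_{m\in\Delta\cap\ZZ^2}(a_m+b_ms)\,x^{m_1}y^{m_2},\qquad f=z\,g(s)+h(x,y,s).
\]

\subsubsection*{Nondegeneracy}
The Newton polyhedron of $f$ is the convex hull of $\Delta\times[0,18]\times\{0\}$ and $\{0\}\times[0,17]\times\{1\}$. In particular $f$ is convenient. Let $\sigma$ be a face not containing $0$, on which a linear form $\ell$ takes its maximum. The polynomial $f_\sigma$ is quasi-homogeneous of positive degree, so its critical points in the torus lie on $f_\sigma=0$.

Suppose that $\ell$ involves the exponent of $s$. Then at most one monomial of $f_\sigma$ contains $z$. If there is one, $\partial_zf_\sigma$ has no zero in the torus. If there is none, the coefficients of $f_\sigma$ are general, and $f_\sigma=0$ is smooth in the torus by Bertini's theorem.

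Otherwise $f_\sigma$ is one of $zg$, $zg+h_{\sigma'}$ and $h_{\sigma'}$, where $\sigma'$ is a face of $\Delta$ not containing $0$. There is no critical point in the torus with $g(s)=0$: in the first case because $g$ has simple roots, and in the other two because each $f^{(j)}$ is nondegenerate. There is none with $g(s)\neq0$: in the first two cases because $\partial_zf_\sigma=g$, and in the last one by Bertini's theorem. So $f$ is nondegenerate.

\subsubsection*{The Brieskorn lattice}
The Jacobian ideal of $f$ is $(g,\partial_xh,\partial_yh,zg'+\partial_sh)$. So the Jacobian algebra of $f$ is the product of those of the $f^{(j)}$, and it is generated by $x,y,s$. We eliminate $z$ by the usual residue construction (compare \cite{DMSS}). For $a\in\CC[x,y,s]$, put
\[
\pi_j(az^k\,dx\wedge dy\wedge ds\wedge dz)=k!\,\theta^k\Big(\Res_{s=j}\frac{a\,e^{-(h-f^{(j)})/\theta}}{g^{k+1}}\,ds\Big)dx\wedge dy .
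\]
This is polynomial in $\theta$, since the residue involves at most $k$ derivatives. Extend $\pi_j$ by $\CC[\theta]$-linearity. It kills the image of $\theta\partial_z-g$. It kills the image of $\theta\partial_s-\partial_sf$, because a derivative has no residue. It intertwines $\theta\partial_x-\partial_xf$ with $\theta\partial_x-\partial_xf^{(j)}$, and likewise for $y$. We obtain a map
\[
\pi=(\pi_j):G_0(f)\longrightarrow\bigoplus_jG_0(f^{(j)}).
\]
The identity
\[
\theta^2\partial_\theta\big(k!\,\theta^{k+1}g^{-k-1}\big)=g\cdot(k+1)!\,\theta^{k+2}g^{-k-2}
\]
shows that $\theta\pi$ commutes with $\theta^2\nabla_\theta$. For $k=0$, $\pi_j$ sends $a$ to $a(x,y,j)/g'(j)$. So $\pi$ is onto, and it is linear over the Jacobian algebra modulo $\theta$. Both sides are free of rank $17^2$, so $\pi$ is an isomorphism.

\subsubsection*{End of the proof}
The spectrum of $f$ consists of the numbers $\alpha_i+1$, each with multiplicity $17$. They are distinct modulo $\ZZ$. So the filtration induced by the $\theta^kG_0$ has a single jump on each nonzero $\gr_\alpha^VG$, and there is exactly one opposite filtration. Hence there is exactly one $V$-solution. Under $\pi$, it is the direct sum of the solutions of Lemma~\ref{lem:basis}. The eigenvectors for the eigenvalue $\alpha_i+1$ are therefore the families $(\lambda_j\varepsilon_i(t^{(j)}))_j$ with $\lambda_j\in\CC$. By Lemma~\ref{lem:vanish}, each of them vanishes at a critical point of $f$ lying on $s=i$. So none is primitive.\qed

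\appendix
\section{Extension of good sections}\label{app:A}

We prove Proposition~\ref{prop:ext}. For convergent lattices this kind of statement is due to B.~Malgrange \cite{Mal86}. The formal part of the argument below is that of \cite{LLS13,MS18}. We include the convergence because our good sections are only formal in $\theta$ and involve several critical values.

By \cite{MS89} applied at each point of $C$, the lattice $\cH_0$ has a good basis $e$. Let $\Phi/\theta$ be the matrix of the connection along $X$ in this basis. Let $\varepsilon^o=e_{|0}\,R^o(\theta)$ be the given basis. Denote by $A_0+\theta A_\infty$ and $\theta^n\gamma$ the matrices of $\theta^2\nabla_\theta$ and $K$ in $\varepsilon^o$.

\subsection{The formal extension}
Let $\Pi\in\mathrm{GL}_\mu(\CC[\theta^{-1}][\![x]\!])$ be the solution of $d\Pi=-\theta^{-1}\Phi\Pi$ with $\Pi(0)=\Id$. The basis $e\Pi R^o$ is horizontal along $X$. So the matrices of $\theta^2\nabla_\theta$ and $K$ in this basis do not depend on $x$. By induction on the degree in $x$, we can write $\Pi R^o=RM$, where $R\in\mathrm{GL}_\mu(\CC[\![\theta,x]\!])$, $R_{|x=0}=R^o$, and $M-\Id$ has entries in $\theta^{-1}\CC[\theta^{-1}][\![x]\!]$.

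In the basis $\varepsilon=eR$, the matrices of the connection along $X$, of $\theta^2\nabla_\theta$ and of $\theta^{-n}K$ are
\[
-dM\,M^{-1},\qquad M(A_0+\theta A_\infty)M^{-1}-\theta^2(\partial_\theta M)M^{-1},\qquad{}^tM(\theta)^{-1}\,\gamma\,M(-\theta)^{-1}.
\]
Since $\varepsilon$ is a basis of the lattice, the first matrix has at most a simple pole at $\theta=0$ and the other two have no pole. So they have the form $\Psi(x)/\theta$, $A_0(x)+\theta A_\infty$ and $\gamma$.

\subsection{Uniqueness and convergence}
Write $R=\sum_{k\geq0}R_k(x)\theta^k$ and $T_k=R_kR_0^{-1}$. For any good extension we have $\theta\,dR+\Phi R=R\Psi$. This gives $\Psi=R_0^{-1}\Phi R_0$ and
\begin{equation}\label{eq:T}
dR_0=[T_1,\Phi]\,R_0,\qquad dT_k=[T_{k+1},\Phi]-T_k\,[T_1,\Phi]\quad(k\geq1).
\end{equation}
These equations determine all the Taylor coefficients from $R^o$. This proves the uniqueness.

The matrix $R^o$ is a formal isomorphism between two differential systems with rational coefficients, both formally isomorphic to $\Hh$. It is thus a formal solution of a linear system whose slopes at $\theta=0$ belong to $\{0,1\}$. By \cite{Ram78}, such a solution is Gevrey of order $1$. So there is $c>0$ with $\|T_k(0)\|\leq k!\,c^k$ for all $k\geq1$.

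Restrict \eqref{eq:T} to a line $x=sv$ with $\|v\|=1$. Write $\ll$ for the coefficientwise majoration of norms of series in $s$. There is $a>0$, independent of $v$, with $\Phi(\partial_s)\ll a/(1-as)$. Choose $b\geq\max(2a,12ac)$ and put $m_k=k!\,c^k(1-bs)^{-k}$. As $(1-as)^{-1}(1-bs)^{-1}\ll2(1-bs)^{-1}$, we have, for $k\geq1$,
\[
\frac{2a}{1-as}\,(m_{k+1}+m_km_1)\ll\frac{4ac(k+2)\,k!\,c^k}{(1-bs)^{k+1}}\ll\frac{dm_k}{ds}.
\]
By induction on the degree in $s$, \eqref{eq:T} gives $T_k\ll m_k$ for all $k$. So all the $T_k$ converge on the ball $\|x\|<1/b$. The same holds for $R_0$, by the first equation in \eqref{eq:T}. Hence $\varepsilon$ is a good basis of $\cH_0$.\qed

\end{document}
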